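\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Fixed points in hyperspaces]
{Chain refinement and the fixed point property of hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hyperspace $2^X$ of a continuum $X$ has the
proximate fixed point property if and only if every sufficiently fine
chain in $X$ can be followed by arbitrarily fine chains. It follows
that $2^X$ has the fixed point property for every arc-like and every
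circle-like continuum, which answers a question of Nadler. We also
determine which maps into Peano continua induce universal maps of
hyperspaces, and show that all symmetric products of an arc-like
continuum have the fixed point property.
\end{abstract}

\maketitle

By Wojdys\l awski's theorem \cite{Wo}, the hyperspace $2^X$ of
non-empty closed subsets of a Peano continuum $X$, with the Hausdorff
metric $d_H$, is an absolute retract. In particular it has the fixed
point property. Banakh and Voytsitskyy \cite{BV} found the exact scope
of this theorem among metric spaces: $2^X$ is an absolute neighborhood
retract precisely when $X$ satisfies a uniform local condition on
chains. A main tool in their proof is the fact that for Lawson
semilattices the ANR-property can be tested on paths.

For continua their condition amounts to local connectedness. So for
all other continua $2^X$ is not an absolute retract, and fixed points
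may indeed disappear. This happens when $X$ is a circle together with
a spiral approaching it \cite{NR}. The problem of fixed points in
hyperspaces goes back to Knaster; for its history see
\cite[Ch.~VII]{Na} and \cite[\S22]{IN}. The hyperspace of
\emph{subcontinua} of $X$ has the fixed point property if $X$ is
arc-like (Segal \cite{Se}) or circle-like (Rogers \cite{Ro},
Krasinkiewicz \cite{Kr}). Nadler \cite[Ch.~VII]{Na} asked whether the
same is true of $2^X$. The closest earlier result known to us is his
theorem \cite{Na2} that $2^X$ has the fixed point property when $X$ is
an inverse limit of dendrites with quasi-monotone bonding maps.

In this paper we answer Nadler's question affirmatively. The answer
comes from a characterization of the same kind as in \cite{BV}: a
stable form of the fixed point property of $2^X$ is equivalent to a
condition on chains in $X$. Here too the semilattice structure reduces
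an infinite-dimensional question to one about paths.

We begin with the definitions. A \emph{compactum} is a non-empty
compact metric space, and a \emph{continuum} is a connected compactum.
Maps are continuous, while functions need not be. We put $I=[0,1]$. An
\emph{$\e$-map} is a map whose fibers have diameter $<\e$. A continuum
is \emph{arc-like} (\emph{circle-like}) if for every $\e>0$ it admits
an $\e$-map onto an arc (a circle). A function is
\emph{$\delta$-continuous} if each point has a neighborhood whose
image has diameter $<\delta$.

A \emph{$\delta$-chain} is a sequence $x_0,\dots,x_n$ with
$d(x_j,x_{j+1})<\delta$ for all $j<n$. A chain $y_0,\dots,y_m$
\emph{$\e$-follows} $x_0,\dots,x_n$ if there is a function
$j:\{0,\dots,m\}\to\{0,\dots,n\}$ such that
$$j(0)=0,\quad j(m)=n,\quad |j(i+1)-j(i)|\le 1,\quad
d(y_i,x_{j(i)})\le\e$$
for all admissible $i$. The function $j$ need not be monotone. Such
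patterns are familiar from the theory of weakly chainable continua
\cite{Le}. We say that a continuum $X$
\begin{itemize}
\item is \emph{chain refinable} if for every $\e>0$ there is
$\delta>0$ such that, for every $\eta>0$, each $\delta$-chain in $X$
is $\e$-followed by an $\eta$-chain in $X$;
\item has the \emph{proximate fixed point property} (Klee \cite{Kl})
if for every $\e>0$ there is $\delta>0$ such that each
$\delta$-continuous function $g:X\to X$ has a point $x$ with
$d(x,g(x))<\e$.
\end{itemize}
The second property implies the fixed point property and is inherited
by retracts. The first is a weakening of the uniform local chain
connectedness of \cite{BV}: the finer chain may move back and forth
along the given one, and need not pass through its points.

Our main result is the following.

\begin{theorem}\label{t1}
For a continuum $X$ the following conditions are equivalent:
\begin{enumerate}
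\item $2^X$ has the proximate fixed point property;
\item $2^X$ is chain refinable;
\item $X$ is chain refinable.
\end{enumerate}
\end{theorem}

Condition (3) is easy to verify for the classical families of
continua. Recall that a map $f$ of $X$ onto $Y$ is \emph{confluent}
if, for every continuum $B\subset Y$, each component of $f^{-1}(B)$ is
mapped onto $B$. Monotone and open maps of continua are confluent. A
continuum $X$ has \emph{surjective semispan zero} if every subcontinuum
of $X\times X$ whose first projection is $X$ meets the diagonal.

\begin{theorem}\label{t2}
A continuum $X$ is chain refinable, and hence $2^X$ has the fixed point
property, in each of the following cases:
\begin{enumerate}
\item $X$ is arc-like;
\item $X$ is circle-like;
\item for every $\e>0$ there is a confluent $\e$-map of $X$ onto a
Peano continuum;
\item $X$ has surjective semispan zero;
\item $X$ is a finite or countable product of chain refinable continua.
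\end{enumerate}
\end{theorem}

Theorem~\ref{t1} also gives a fixed point counterpart of the ANR
criterion for Lawson semilattices used in \cite{BV}.

\begin{corollary}\label{c1}
Every chain refinable continuum $S$ which is a Lawson semilattice has
the proximate fixed point property.
\end{corollary}

\begin{proof}
In a compact Lawson semilattice the join of a closed set depends
continuously on that set \cite[Ch.~VI]{CL}. Hence $S$ is a retract of
$2^S$.
\end{proof}

Behind Theorem~\ref{t1} there is a result about a single map. Following
Holszty\'nski \cite{Ho}, a map $f:X\to Y$ is called \emph{universal} if
for every map $g:X\to Y$ there is $x\in X$ with $f(x)=g(x)$. We say
that a map $f:X\to Y$ of compacta \emph{covers paths} if for every path
$\gamma:I\to Y$ the set
$$P(f,\gamma)=\{(x,t)\in X\times I:f(x)=\gamma(t)\}$$
contains a continuum meeting both $X\times\{0\}$ and $X\times\{1\}$.
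The induced map $2^f:2^X\to2^Y$ is given by $2^f(A)=f(A)$. Nadler
\cite{Na2} proved that $2^f$ is universal if $f$ is a monotone map of a
continuum onto a Peano continuum. The next theorem describes all maps
for which this conclusion holds.

\begin{theorem}\label{t3}
For a map $f:X\to Y$ from a compactum to a Peano continuum the
following conditions are equivalent:
\begin{enumerate}
\item $2^f$ is universal;
\item $2^f$ covers paths;
\item $f$ covers paths.
\end{enumerate}
\end{theorem}

The map $2^f$ need not have a continuous section. We replace a section
by a \emph{trace}, a continuously varying linear functional on the
locally constant functions on the fibers. This device is in the spirit
of Darbo's weighted maps \cite{Da}. The new point is that on a compact
semilattice the characters form a \emph{basis} of the locally constant
functions. A trace can therefore be prescribed freely on characters,
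and the only obstruction to doing so continuously is a path.

Traces apply also to the symmetric products
$\F_n(X)=\{A\in2^X:|A|\le n\}$. The case $n=3$ of our last theorem is
due to Illanes \cite{Il}.

\begin{theorem}\label{t4}
For every arc-like continuum $X$ and every $n\in\IN$ the space
$\F_n(X)$ has the fixed point property.
\end{theorem}

We do not characterize the ordinary fixed point property of $2^X$, and
we do not settle it for dendroids. By Theorem~\ref{t1}, an affirmative
answer to the following question would settle the latter case.

\begin{problem}
Is every dendroid chain refinable?
\end{problem}

\begin{problem}
Does the hyperspace of subcontinua of a chain refinable continuum have
the fixed point property?
\end{problem}

\section{Maps that cover paths}

Finite products carry the maximum metric. Let $X$ be a compactum. A
continuum or a chain in $X\times I$ is said to \emph{join the ends} if
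it meets both $X\times\{0\}$ and $X\times\{1\}$; for a chain we require
that it start in the first set and finish in the second. A closed set
$P\subset X\times I$ is \emph{spanning} if it contains a continuum
joining the ends.

\begin{lemma}\label{span}
For a closed set $P\subset X\times I$ the following conditions are
equivalent:
\begin{enumerate}
\item $P$ is spanning;
\item for every $\eta>0$ the set $P$ contains an $\eta$-chain joining
the ends;
\item for every $\eta>0$ each neighborhood of $P$ contains an
$\eta$-chain joining the ends;
\item $P$ is not the union of disjoint closed sets $P_0,P_1$ such that
$P_0$ misses $X\times\{1\}$ and $P_1$ misses $X\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Under
(3), take for each $n$ a $\frac1n$-chain joining the ends in the
$\frac1n$-neighborhood of $P$. A subsequence of these finite sets
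converges in the Hausdorff metric to a continuum in $P$ joining the
ends. The equivalence $(1)\Leftrightarrow(4)$ holds because components
and quasi-components of a compact space coincide.
\end{proof}

For a map $f:X\to M$ into a metric space and a path $\gamma$ in $M$ put
$$P_\e(f,\gamma)=\{(x,t)\in X\times I:d(f(x),\gamma(t))\le\e\}.$$
Every neighborhood of $P(f,\gamma)$ contains some $P_\e(f,\gamma)$. So,
by Lemma~\ref{span}, the set $P(f,\gamma)$ is spanning as soon as every
$P_\e(f,\gamma)$ contains arbitrarily fine chains joining the ends.

\begin{lemma}\label{prod}
If $f:X\to Y$ and $f':X'\to Y'$ cover paths, then so does $f\times f'$.
\end{lemma}

\begin{proof}
Let $(\gamma,\gamma')$ be a path in $Y\times Y'$ and let $0<\eta<1$.
Take an $\eta$-chain $(x_i,t_i)_{i=0}^m$ in $P(f,\gamma)$ joining the
ends, and let $\tau:[0,m]\to I$ be the piecewise linear function with
$\tau(i)=t_i$. Since $f'$ covers the path $\gamma'\circ\tau$, there is
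an $\eta$-chain $(x'_l,s_l)$ in $X'\times[0,m]$, running from $s=0$ to
$s=m$, with $f'(x'_l)=\gamma'(\tau(s_l))$. Put
$i(l)=\lfloor s_l\rfloor$. The points $(x_{i(l)},x'_l,t_{i(l)})$ form
an $\eta$-chain joining the ends. Moreover
$f(x_{i(l)})=\gamma(t_{i(l)})$ and $|\tau(s_l)-t_{i(l)}|<\eta$. By
uniform continuity of $\gamma'$, this chain lies in any given set
$P_\e(f\times f',(\gamma,\gamma'))$ once $\eta$ is small enough.
\end{proof}

\begin{lemma}\label{hyp}
If $Y$ is a Peano continuum and $f:X\to Y$ covers paths, then $2^f$
covers paths.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a path in $2^Y$ and let $\theta>0$. Choose
$0<\delta<\theta$ such that points of $Y$ at distance $<\delta$ are
joined by a path of diameter $<\theta$. Choose
$0=t_0<\dots<t_n=1$ so that each $\Gamma([t_j,t_{j+1}])$ has diameter
$<\delta$. For each $j$ and each point $y$ of a finite $\delta$-net in
$\Gamma(t_j)$, pick a $\delta$-chain $y_0,\dots,y_n$ with
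$y_i\in\Gamma(t_i)$ and $y_j=y$. Join its consecutive points by paths
of diameter $<\theta$ parametrized by $[t_i,t_{i+1}]$. This gives
finitely many paths $\gamma_1,\dots,\gamma_r$ in $Y$ such that
$$d_H\big(\Gamma(t),\{\gamma_1(t),\dots,\gamma_r(t)\}\big)\le3\theta
\quad\mbox{for all }t\in I.$$
By Lemma~\ref{prod}, the set $P(f^r,(\gamma_1,\dots,\gamma_r))$ is
spanning. The map $(x_1,\dots,x_r,t)\mapsto(\{x_1,\dots,x_r\},t)$ takes
it into $P_{3\theta}(2^f,\Gamma)$, which is therefore spanning. As
$\theta$ was arbitrary, $P(2^f,\Gamma)$ is spanning.
\end{proof}

We shall use the following classical fact about the square.
\begin{itemize}
\item[$(*)$] If a closed set $W\subset I^2=\{(s,t)\}$ contains no
continuum meeting both sides $t=0$ and $t=1$, then $I^2\setminus W$
contains a path from the side $s=0$ to the side $s=1$.
\end{itemize}

\begin{lemma}\label{examples}
A map $f$ defined on a continuum $X$ covers paths if it is a surjection
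onto $I$, or an essential map to the circle, or a confluent map.
\end{lemma}

\begin{proof}
We treat the first two cases together, writing the circle as
$\IR/\IZ$. Let $\gamma$ be a path in the target and let
$\tilde\gamma:I\to\IR$ be a lift of it; in the first case
$\tilde\gamma=\gamma$. Take $\eta>0$ so small that points at distance
$<\eta$ have images at distance $<\frac14$. We claim that there are an
$\eta$-chain $x_0,\dots,x_n$ in $X$ and reals $r_j$ representing
$f(x_j)$ such that
$$|r_{j+1}-r_j|=d(f(x_{j+1}),f(x_j)),\qquad
r_0\le\min\tilde\gamma,\qquad r_n\ge\max\tilde\gamma.$$
In the first case take a chain from $f^{-1}(0)$ to $f^{-1}(1)$. In the
second case each $\eta$-chain has such a lift $(r_j)$ to $\IR$, apart
from the two inequalities. Some closed $\eta$-chain has a non-closed
lift, since otherwise the endpoints of lifts of chains from a base
point would define a continuous lift of $f$. Traversing this closed
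chain sufficiently many times in the appropriate direction, and
translating the lift by an integer, we obtain the claim.

Let $\beta:I\to\IR$ be piecewise linear with $\beta(j/n)=r_j$. By $(*)$
and the intermediate value theorem, the set
$\{(s,t):\beta(s)=\tilde\gamma(t)\}$ contains a continuum meeting $t=0$
and $t=1$. In it choose a chain $(s_i,t_i)$ from $t=0$ to $t=1$ with
steps less than $\min\{\eta,\frac1n\}$. Then
$(x_{\lfloor ns_i\rfloor},t_i)$ is an $\eta$-chain joining the ends. By
uniform continuity of $f$ it lies in any given $P_\e(f,\gamma)$ once
$\eta$ is small enough. Hence $P(f,\gamma)$ is spanning.

Now let $f$ be confluent, and suppose that $P(f,\gamma)=P_0\cup P_1$ as
in Lemma~\ref{span}(4). Since $f$ is surjective, $P_0\ne\emptyset$.
Take $(x,t)\in P_0$ with $t$ maximal; then $t<1$. Let $t_n>t$ decrease
to $t$, and let $C_n$ be the component of $f^{-1}(\gamma([t,t_n]))$
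containing $x$. By confluence there is $x_n\in C_n$ with
$f(x_n)=\gamma(t_n)$, and necessarily $(x_n,t_n)\in P_1$. The set
$C=\bigcap_nC_n$ is a continuum in $f^{-1}(\gamma(t))$ containing $x$,
so $C\times\{t\}\subset P_0$. Any cluster point of $(x_n,t_n)$ thus
belongs to $P_0\cap P_1$, a contradiction.
\end{proof}

\section{Traces and universal maps}

Throughout, $H^*$ denotes \v Cech cohomology with coefficients in the
field $\IZ_2$. For a compactum $T$, the group $H^0(T)$ is the space of
continuous functions $T\to\IZ_2$.

Let $F:S\to L$ be a map of compacta, with fibers $S_y=F^{-1}(y)$. We
need two standard facts from sheaf theory; see \cite[Ch.~IV]{Br}.
\begin{itemize}
\item The stalk at $y$ of the sheaf $R^qF_*\IZ_2$ is $H^q(S_y)$, and
the formation of these sheaves commutes with pull-backs along maps into
$L$.
\item If $H^q(S_y)=0$ for all $y\in L$ and $q\ge1$, then for every open
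$U\subset L$ we have $H^*_c(F^{-1}(U))\cong H^*_c(U;F_*\IZ_2)$. Under
this isomorphism $F^*$ is induced by the natural morphism
$\IZ_2\to F_*\IZ_2$.
\end{itemize}

A \emph{trace} for $F$ is a left inverse of the morphism
$\IZ_2\to F_*\IZ_2$. Explicitly, it is a family of linear functionals
$\tr_y:H^0(S_y)\to\IZ_2$, $y\in L$, such that $\tr_y(1)=1$ and the
function $y\mapsto\tr_y(\varphi|S_y)$ is locally constant on $U$
whenever $U\subset L$ is open and $\varphi:F^{-1}(U)\to\IZ_2$ is
continuous.

\begin{proposition}\label{trace}
Let $F:S\to L$ be a map from a compactum to a compact absolute retract.
If $H^q(S_y)=0$ for all $y\in L$ and $q\ge1$, and $F$ has a trace, then
$F$ is universal.
\end{proposition}

\begin{proof}
Suppose that $g:S\to L$ has no coincidence with $F$, and let
$\e=\min_sd(F(s),g(s))>0$. Since $L$ is a retract of the Hilbert cube,
there are a Euclidean ball $D$ of some dimension $m\ge1$ and maps
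$a:L\to D$, $b:D\to L$ with $d(b(a(y)),y)<\e$ for all $y\in L$. Put
$$S'=\{(s,u)\in S\times D:F(s)=b(u)\},\qquad F'(s,u)=u,\qquad
g'(s,u)=a(g(s)).$$
The maps $F'$ and $g'$ have no coincidence, because $u=a(g(s))$ would
give $d(F(s),g(s))<\e$. The fibers of $F'$ are copies of fibers of $F$,
and the trace of $F$ pulls back to a trace for $F'$. By the second fact
above, the homomorphism
$$F'^*:H^m(D,\partial D)\to H^m(S',F'^{-1}(\partial D))$$
has a left inverse. In particular it is non-zero.

On the other hand, let $h(z)$ be the point at which the ray from
$g'(z)$ through $F'(z)$ leaves $D$. The map $h:S'\to\partial D$ agrees
with $F'$ on $F'^{-1}(\partial D)$. The linear homotopy from $F'$ to
$h$ is a homotopy of maps of pairs, so $F'^*=0$. This is a
contradiction.
\end{proof}

\section{Semilattices and traces}

A \emph{compact semilattice} is a compactum $T$ with a continuous,
associative, commutative and idempotent operation $\vee$. We write
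$s\le t$ if $s\vee t=t$. A \emph{character} of $T$ is a continuous
function $\chi:T\to\IZ_2$ with $\chi(s\vee t)=\chi(s)\chi(t)$. Both
constant functions are characters. The following lemma belongs to the
classical theory of compact semigroups; we include its short proof.

\begin{lemma}\label{semi}
For a compact semilattice $T$ we have $H^q(T)=0$ for $q\ge1$, and the
non-zero characters form a basis of $H^0(T)$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $T$. The set $C\vee C$ is connected and
contains $C$, so the operation restricts to a map
$\mu:C\times C\to C$. By compactness $C$ has a largest element $e$.
Suppose that $q\ge1$ is minimal with $H^q(C)\ne0$, and let
$\xi\in H^q(C)$. By the K\"unneth formula,
$\mu^*\xi=\xi'\times1+1\times\xi''$. Since $\mu$ is constant on
$C\times\{e\}$ and on $\{e\}\times C$, we get $\xi'=\xi''=0$.
Restricting to the diagonal, where $\mu$ is the identity, gives
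$\xi=0$. Thus $H^q(C)=0$ for all $q\ge1$.

By continuity of \v Cech cohomology, a class of positive degree on $T$
vanishes on a clopen neighborhood of each component. Hence it vanishes
on the members of a finite clopen partition of $T$, and so it is zero.

For $\varphi\in H^0(T)$ write $s\sim t$ if $\varphi(s)=\varphi(t)$ and
$\varphi(s\vee u)=\varphi(t\vee u)$ for all $u\in T$. This is a
congruence, and by compactness its classes are open and finite in
number. Consequently any finitely many elements of $H^0(T)$ factor
through a common finite quotient semilattice. It therefore suffices to
prove the second assertion for finite $T$. In that case the non-zero
characters are exactly the indicator functions of the sets
$\{s:s\le a\}$, $a\in T$. Their matrix of values is unitriangular with
respect to any linear extension of $\le$, so they form a basis.
\end{proof}

We say that a map $F:S\to L$ of compacta has \emph{semilattice fibers}
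if there is a continuous map $\vee:\{(s,s'):F(s)=F(s')\}\to S$ which
makes every non-empty fiber a semilattice. The next proposition is the
main step of the paper.

\begin{proposition}\label{key}
Let $F:S\to L$ be a map with semilattice fibers from a compactum to a
compact absolute retract. If $F$ covers paths, then $F$ is universal.
\end{proposition}

\begin{proof}
Considering constant paths, we see that all fibers are non-empty. By
Lemma~\ref{semi} and Proposition~\ref{trace} it is enough to construct
a trace.

Consider the pairs $(y,\chi)$, where $y\in L$ and $\chi$ is a character
of $S_y$, possibly zero. Call $(y_0,\chi_0)$ and $(y_1,\chi_1)$
\emph{equivalent} if there are a path $\gamma$ from $y_0$ to $y_1$ and
a continuous function $\psi:P(F,\gamma)\to\IZ_2$ such that
$\psi(\cdot,t)$ is a character of $S_{\gamma(t)}$ for every $t$, with
$\psi(\cdot,0)=\chi_0$ and $\psi(\cdot,1)=\chi_1$. Concatenating and
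reversing paths, we see that this is an equivalence relation. As $L$ is
path connected, all pairs $(y,1)$ lie in one class, which we denote by
$\mathcal E$.

No pair $(y,0)$ belongs to $\mathcal E$. Otherwise some $P(F,\gamma)$
would carry a continuous function into $\IZ_2$ equal to $0$ for $t=0$
and to $1$ for $t=1$. This is impossible because $P(F,\gamma)$ is
spanning. Hence, by Lemma~\ref{semi}, there is a unique linear
functional $\tr_y$ on $H^0(S_y)$ such that for \emph{every} character
$\chi$, including the zero one,
$$\tr_y(\chi)=1\iff(y,\chi)\in\mathcal E.$$
In particular $\tr_y(1)=1$.

It remains to check continuity. Let $U\subset L$ be open, let
$\varphi:F^{-1}(U)\to\IZ_2$ be continuous and let $y\in U$. Write
$\varphi|S_y=\chi_1+\dots+\chi_r$, where the $\chi_i$ are characters.
Since $F$ is a closed map, each $\chi_i$ extends to a continuous
function $\tilde\chi_i:F^{-1}(W)\to\IZ_2$, where $W\subset U$ is a
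closed neighborhood of $y$. Consider the points $z\in W$ for which
either $\varphi\ne\sum_i\tilde\chi_i$ somewhere on $S_z$, or some
$\tilde\chi_i|S_z$ is not a character. By continuity of $\vee$ they
form a compact set, and this set misses $y$. Choose a path connected
neighborhood $V\subset W$ of $y$ disjoint from it. For $z\in V$, any
path in $V$ from $y$ to $z$ shows that $(z,\tilde\chi_i|S_z)$ is
equivalent to $(y,\chi_i)$. Therefore
$$\tr_z(\varphi|S_z)=\sum_i\tr_z(\tilde\chi_i|S_z)
=\sum_i\tr_y(\chi_i)=\tr_y(\varphi|S_y),$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{t3}}

The following lemma turns an uncovered path into a map without
coincidences. Its estimate does not depend on the path, which will
matter in the proof of Theorem~\ref{t1}.

\begin{lemma}\label{obstr}
Let $f:X\to M$ be a map from a compactum to a metric space, let $\gamma$
be a path in $M$ and let $\e>0$. Suppose that
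$d(\gamma(0),f(X))\le\e/4$ and that $P_\e(f,\gamma)$ is not spanning.
Then there is a map $g:2^X\to2^{\gamma(I)}$ such that
$d_H(f(A),g(A))\ge\e/12$ for all $A\in2^X$.
\end{lemma}

\begin{proof}
Choose $x\in X$ with $d(f(x),\gamma(0))\le\e/4$. The segment
$\{x\}\times I$ is not contained in $P_\e(f,\gamma)$, and hence
$\diam\gamma(I)>3\e/4$.

Write $P_\e(f,\gamma)=P_0\cup P_1$ as in Lemma~\ref{span}(4). Take a
map $s:2^X\to I$ such that $s(A)=0$ if $\diam f(A)\le\e/6$ and $s(A)=1$
if $\diam f(A)\ge\e/3$. Consider the closed sets
\begin{align*}
\A_0&=\{A:A\times\{s(A)\}\subset P_0\},\\
\A_1&=\{A:(A\times\{s(A)\})\cap P_1\ne\emptyset\}
\cup\{A:\diam f(A)\ge\e/2\}.
\end{align*}
On $\A_0$ we have $s(A)<1$, so $\diam f(A)<\e/3$. On $\A_1$ we have
$s(A)>0$, so $\diam f(A)>\e/6$. The sets $\A_0$ and $\A_1$ are
disjoint. Choose a map $u:2^X\to I$ equal to $1$ on $\A_0$ and to $0$
on $\A_1$, and put
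$$g(A)=\gamma\big([s(A)-u(A),s(A)+u(A)]\cap I\big).$$

We use the inequality $|\diam B-\diam B'|\le2d_H(B,B')$. If $A\in\A_0$,
then $g(A)=\gamma(I)$, and so $d_H(f(A),g(A))\ge5\e/24$. If $A\in\A_1$,
then $g(A)$ is a singleton, and so $d_H(f(A),g(A))\ge\e/12$. In the
remaining case $\diam f(A)<\e/2$ and $A\times\{s(A)\}$ is not contained
in $P_\e(f,\gamma)$. Then the point $\gamma(s(A))\in g(A)$ is at
distance $>\e$ from some point of $f(A)$, hence at distance $>\e/2$
from $f(A)$.
\end{proof}

We can now prove Theorem~\ref{t3}. The implication $(3)\Rightarrow(2)$
is Lemma~\ref{hyp}. The operation of union gives $2^f$ semilattice
fibers, and $2^Y$ is an absolute retract by Wojdys\l awski's theorem.
Thus $(2)\Rightarrow(1)$ follows from Proposition~\ref{key}.

Finally assume (1). A coincidence of $2^f$ with the constant map
$A\mapsto Y$ shows that $f$ is surjective. If some $P(f,\gamma)$ were
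not spanning, then $P_\e(f,\gamma)$ would not be spanning for some
$\e>0$, and Lemma~\ref{obstr} would contradict (1). This proves
$(1)\Rightarrow(3)$.

\section{Proof of Theorem~\ref{t1}}

Embed the continuum $X$ isometrically in a Banach space. Let $K$ be its
closed convex hull, which is compact, and let $\iota:X\to K$ be the
inclusion.

\begin{lemma}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is chain refinable;
\item[(b)] for every $\e>0$ there is $\delta>0$ such that
$P_\e(\iota,\gamma)$ is spanning for each path $\gamma$ in $K$ with
$\max_td(\gamma(t),X)\le\delta$;
\item[(c)] for every $\e>0$ there are a Peano continuum $Y$, a
compactum $Z$ and maps $e:X\to Y$, $q:Z\to X$, $f:Z\to Y$ such that $f$
covers paths and $d(q(z),x)<\e$ whenever $f(z)=e(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $\delta_0$ correspond to $\e/2$ in the
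definition of chain refinability, and put
$\delta=\min\{\delta_0/3,\e/4\}$. Given $\gamma$ as in (b), choose $n$
so that each $\gamma([\frac jn,\frac{j+1}n])$ has diameter $<\delta$.
Choose $x_j\in X$ within $\delta$ of $\gamma(\frac jn)$. These points
form a $\delta_0$-chain. For any $\eta>0$ it is $\e/2$-followed by an
$\eta$-chain $y_0,\dots,y_m$, with some pattern $j(i)$. If $t$ lies
between $j(i)/n$ and $j(i+1)/n$, then
$d(y_i,\gamma(t))\le\e/2+2\delta\le\e$. So $P_\e(\iota,\gamma)$
contains the segment from $(y_i,j(i)/n)$ to $(y_i,j(i+1)/n)$ for each
$i<m$. The union of these segments contains an $\eta$-chain joining the
ends. Now apply Lemma~\ref{span}.

(b)$\Rightarrow$(c). Let $\delta$ correspond to $\e/2$ in (b). Cover
$X$ by finitely many closed $\delta$-balls of $K$ centered in $X$, and
let $Y$ be their union. It is a connected finite union of compact
convex sets, hence a Peano continuum. Put
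$$Z=\{(x,y)\in X\times Y:d(x,y)\le\e/2\}.$$
Let $q$ and $f$ be the projections and $e$ the inclusion. For a path
$\gamma$ in $Y$ the set $P(f,\gamma)$ is homeomorphic over $I$ to
$P_{\e/2}(\iota,\gamma)$, so $f$ covers paths.

(c)$\Rightarrow$(a). Take the objects in (c). By compactness there is
$\theta>0$ such that
\begin{equation}\label{theta}
d(f(z),e(x))<\theta\ \Longrightarrow\ d(q(z),x)<\e.
\end{equation}
Choose $\delta>0$ such that the $e$-images of points at distance
$<\delta$ are joined in $Y$ by a path of diameter $<\theta$. Given a
$\delta$-chain $x_0,\dots,x_n$ with $n\ge1$, we obtain a path $\gamma$
with $\gamma(\frac jn)=e(x_j)$ and
$\diam\gamma([\frac jn,\frac{j+1}n])<\theta$. For any $\eta>0$ the set
$P(f,\gamma)$ contains a chain $(z_i,t_i)$ joining the ends such that
$|t_{i+1}-t_i|<\frac1n$ and $d(q(z_{i+1}),q(z_i))<\eta$. By
\eqref{theta}, the $\eta$-chain $(q(z_i))$ $\e$-follows
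$x_0,\dots,x_n$ with the pattern $j(i)=\lfloor nt_i\rfloor$.
\end{proof}

We turn to the implications of Theorem~\ref{t1}.

$(3)\Rightarrow(1)$ and $(3)\Rightarrow(2)$. Fix $\e>0$, take
$Y,Z,e,q,f$ as in Lemma~\ref{equiv}(c), and take $\theta$ as in
\eqref{theta}. For $C\in2^Z$ and $A\in2^X$ we then have
\begin{equation}\label{thetaH}
d_H(f(C),e(A))<\theta\ \Longrightarrow\ d_H(q(C),A)<\e.
\end{equation}
By Theorem~\ref{t3} the map $2^f$ covers paths and is universal. Thus
the maps $2^e$, $2^q$, $2^f$ verify condition (c) for the continuum
$2^X$, which proves (2).

To prove (1), embed the absolute retract $2^Y$ isometrically in a
Banach space, and fix a retraction $r$ of its closed convex hull onto
$2^Y$. Choose $0<\delta'<\theta/2$ so that $r$ moves the points within
$\delta'$ of $2^Y$ by less than $\theta/2$. Choose $\delta>0$ so that
$2^e$ takes sets of diameter $<\delta$ to sets of diameter $<\delta'$.
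Let $g:2^X\to2^X$ be $\delta$-continuous. Then $2^e\circ g$ is
$\delta'$-continuous. Averaging its values with a partition of unity
and applying $r$, we get a map $g':2^X\to2^Y$ such that
$d_H(g'(A),e(g(A)))<\theta$ for all $A$. Since $2^f$ is universal,
there is $C\in2^Z$ with $f(C)=g'(q(C))$. For $A=q(C)$ we obtain
$d_H(f(C),e(g(A)))<\theta$, and \eqref{thetaH} gives $d_H(A,g(A))<\e$.

$(2)\Rightarrow(1)$. Applying the implication $(3)\Rightarrow(1)$ to
the continuum $2^X$, we see that $2^{2^X}$ has the proximate fixed
point property. The union map retracts this space onto the copy
$\{\{A\}:A\in2^X\}$ of $2^X$.

$(1)\Rightarrow(3)$. Suppose that $X$ is not chain refinable. Then
condition (b) of Lemma~\ref{equiv} fails for some $\e>0$. For any
$0<\delta\le\e/24$ take a path $\gamma$ within $\delta$ of $X$ such
that $P_\e(\iota,\gamma)$ is not spanning. Let $g:2^X\to2^{\gamma(I)}$
be the map given by Lemma~\ref{obstr}, and put
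$$\bar g(A)=\{x\in X:d(x,g(A))\le\delta\}.$$
Then $d_H(\bar g(A),g(A))\le\delta$. So the function
$\bar g:2^X\to2^X$ is $3\delta$-continuous, and it moves every point by
at least $\e/24$. As $\delta$ can be arbitrarily small, (1) fails.

\section{Proof of Theorem~\ref{t2}}

If $f:X\to Y$ is an $\e$-map onto a Peano continuum and $f$ covers
paths, then condition (c) of Lemma~\ref{equiv} holds for this $\e$,
with $Z=X$, $q=\mathrm{id}$ and $e=f$. Together with
Lemma~\ref{examples}, this settles the cases (1) and (3).

In the case (2), take an $\e$-map of $X$ onto the circle. If it is
essential, it covers paths by Lemma~\ref{examples}. If not, it lifts to
an $\e$-map of $X$ onto a segment of $\IR$, and Lemma~\ref{examples}
applies to the lift.

In the case (4), suppose that condition (b) of Lemma~\ref{equiv} fails
for some $\e>0$. Given $n\in\IN$, take a path $\gamma$ in $K$, within
$\frac1n$ of $X$, such that $P_\e(\iota,\gamma)$ is not spanning. For
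$0<\eta<\frac1n$ let $\beta:I\to K$ be the polygonal path through an
$\eta$-chain which is $\eta$-dense in $X$, and put
$$W=\{(s,t)\in I^2:d(\beta(s),\gamma(t))\le\e\}.$$
Suppose that $W$ contains a continuum meeting $t=0$ and $t=1$. Taking a
fine chain in it and replacing each $\beta(s)$ by the preceding vertex,
we get an $\eta$-chain in $P_{\e+\eta}(\iota,\gamma)$ joining the ends.
By Lemma~\ref{span} this is impossible for small $\eta$.

For such an $\eta$, the fact $(*)$ yields a path in $I^2\setminus W$
from $s=0$ to $s=1$. Its image under $\beta\times\gamma$ is a continuum
$Z_n\subset K\times K$ lying within $\frac1n$ of $X\times X$. The first
projection of $Z_n$ is $\beta(I)$, and $d(x,x')>\e$ for all
$(x,x')\in Z_n$. A subsequence of $(Z_n)$ converges to a continuum in
$X\times X$ which misses the diagonal and has first projection $X$.
This contradicts the assumption of (4).

In the case (5), let $X=\prod_iX_i$ and $\e>0$. Choose $n$ and $\e'>0$
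such that two points of $X$ are at distance $<\e$ whenever their first
$n$ coordinates are $\e'$-close. For $i\le n$ take
$Y_i,Z_i,e_i,q_i,f_i$ as in Lemma~\ref{equiv}(c) for $X_i$ and $\e'$.
Put $Y=\prod_{i\le n}Y_i$, $Z=\prod_{i\le n}Z_i$ and
$f=\prod_{i\le n}f_i$. Define $e$ by the maps $e_i$ on the first $n$
coordinates, and define $q$ by the maps $q_i$, with the remaining
coordinates constant. By Lemma~\ref{prod} the map $f$ covers paths, so
condition (c) holds for $X$.

In every case Theorem~\ref{t1} now gives the fixed point property of
$2^X$.

\section{Proof of Theorem~\ref{t4}}

We write $\F_n(f)$ for the restriction of $2^f$ to the $n$-th symmetric
product. Recall that $\F_n(I)$ is an absolute retract \cite{BU}.

\begin{lemma}\label{pl}
Let $f:I\to I$ be piecewise linear and constant on no interval, with
$f^{-1}(0)=\{0\}$ and $f^{-1}(1)=\{1\}$. Then $\F_n(f)$ is universal.
\end{lemma}

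\begin{proof}
The fibers of $\F_n(f)$ are finite, so by Proposition~\ref{trace} it
suffices to find a trace. Let $D(y)$ be the set of points of
$f^{-1}(y)$ near which $f$ is monotone. If $U_x$ is a small interval
around $x\in f^{-1}(y)$ and $z$ is close to $y$, then
\begin{equation}\label{par}
|D(z)\cap U_x|\mbox{ is odd}\iff x\in D(y).
\end{equation}
Hence the parity of $|D(y)|$ is constant. It is odd, since
$D(0)=\{0\}$.

For $B=\{y_1,\dots,y_n\}\in\F_n(I)$, with repetitions allowed, and for
a function $\varphi$ from the fiber over $B$ to $\IZ_2$, put
$$\tr_B(\varphi)=\sum_{x_1\in D(y_1)}\cdots\sum_{x_n\in D(y_n)}
\varphi(\{x_1,\dots,x_n\}).$$
If $y_i=y_j$ with $i\ne j$, the terms with $x_i\ne x_j$ cancel in
pairs, and what remains is the corresponding sum with $y_j$ omitted. So
the sum depends only on the set $B$. Also
$\tr_B(1)=\prod_i|D(y_i)|=1$ in $\IZ_2$.

Let $\varphi$ be a continuous $\IZ_2$-valued function on the preimage
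of an open neighborhood of $B$. Choose the disjoint intervals $U_x$ so
small that, for all $x_i\in f^{-1}(y_i)$, the value
$\varphi(\{x_1',\dots,x_n'\})$ is the same for all $x_i'\in U_{x_i}$.
By \eqref{par}, the sum above does not change when $(y_1,\dots,y_n)$ is
replaced by a nearby point of $I^n$. Since $I^n\to\F_n(I)$ is a
quotient map, $\tr$ is a trace.
\end{proof}

\begin{lemma}\label{symm}
For every map $p$ of a continuum $X$ onto $I$ the map $\F_n(p)$ is
universal.
\end{lemma}

\begin{proof}
Suppose that $g:\F_n(X)\to\F_n(I)$ has no coincidence with $\F_n(p)$.
With $K$ as before, extend $p$ to a map $K\to I$ and $g$ to a map
$\F_n(K)\to\F_n(I)$. By compactness there are $\theta>0$ and a
neighborhood $U$ of $X$ in $K$ such that $d_H(p(A),g(A))>\theta$ for
all $A\in\F_n(U)$. Take a polygonal path $\beta:I\to U$ with
$p(\beta(0))=0$ and $p(\beta(1))=1$. Approximate $p\circ\beta$ within
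$\theta$ by a map $f$ as in Lemma~\ref{pl}. Then $\F_n(f)$ has no
coincidence with $g\circ\F_n(\beta)$, contrary to that lemma.
\end{proof}

Now let $X$ be arc-like and let $h:\F_n(X)\to\F_n(X)$ be a map. For
$\e>0$ take an $\e$-map $p$ of $X$ onto $I$. By Lemma~\ref{symm} there
is $A\in\F_n(X)$ with $p(A)=p(h(A))$, and then $d_H(A,h(A))<\e$. Since
$\e$ is arbitrary and $\F_n(X)$ is compact, $h$ has a fixed point.

\end{document}
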